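# Radius of Convergence of the Virial Expansion in the Two-Dimensional Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the radius of convergence of the virial expansion for the two-dimensional Fermi gas with weak zero-range attraction. In terms of $g=2/\ln(T/\varepsilon_B)$, where $\varepsilon_B$ is the dimer binding energy, we prove that the radius in fugacity obeys $\ln R=g\ln(1/g)+O(g)$. Weak attraction therefore enlarges the disc of convergence beyond that of the ideal gas. The series for the pressure, the contact and the imaginary-time Green's function all converge geometrically for every $\mu\le0$, and also in a window of positive $\mu$. When the pressure is re-expanded in the density, it converges at sufficiently weak coupling for any $T/\varepsilon_F>2/(3\pi)$, well inside the degenerate regime.

---

Ultracold atoms have made the attractive two-dimensional (2D) Fermi gas a testing ground for theories of pairing above the superfluid transition. Both its photoemission spectrum [1] and its equation of state [2] have been measured. The usual theoretical benchmark for these experiments is the virial expansion, which builds the thermal gas from few-body solutions. Its value rests on the convergence of a power series of which only the first terms are known. Hence it is important to know where that series converges.

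The third virial coefficient was obtained in Ref. [3]. Ngampruetikorn, Levinsen and Parish [4] computed the contact to third order and the spectral function to lowest nontrivial order, and they argued that the gap seen in Ref. [1] is a two-body effect (see also Ref. [5]). They proposed $ze^{\beta\varepsilon_B/2}$ as the expansion parameter, with $z=e^{\beta\mu}$. Hou and Drut have since reached fifth order, using Padé and Borel resummation to approach $z=1$ [6]. The numerical picture is that the radius of convergence shrinks as the coupling grows [6,7]. On the rigorous side, Ginibre's small-fugacity theorem [8] does not cover contact interactions, whose stability at equal masses was established only recently [9]. We know of no determination of the radius for this gas.

In this Letter, we treat all orders of the expansion at weak coupling and obtain upper and lower bounds on the radius that match to leading order. We find that the radius initially *increases* with the attraction. As a result, the line $\mu=0$, used in Ref. [4] to separate the Bose and Fermi regimes, lies strictly inside the disc of convergence.

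We take equal masses and chemical potentials, set $\hbar=k_B=1$, and expand the grand potential, contact and Green's function as in Ref. [4]:

$$
\Omega=-\frac{2TV}{\lambda^2}\sum_{j\ge1} b_jz^j,\qquad
\mathcal C=\frac{8\pi^2V}{\lambda^4}\sum_{j\ge2}c_jz^j,\qquad
\mathcal G(\mathbf k,\tau)=e^{\mu\tau}\sum_{j\ge0}\mathcal G^{(j)}(\mathbf k,\tau)z^j .
$$

Here $V$ is the area, $\lambda=\sqrt{2\pi/mT}$ and $0<\tau<\beta$. With $L=\ln(T/\varepsilon_B)$ we have $c_j=-2\,\partial b_j/\partial L$, and the coupling is $g=2/L$. We shall prove that there are constants $C$ and $g_0>0$ such that the following hold for $0<g<g_0$.

**(i)** The radius of convergence $R$ of $\sum_j b_jz^j$ satisfies

$$
\big|\ln R-g\ln(1/g)\big|\le Cg. \tag{1}
$$

**(ii)** With $R_-=\exp[g\ln(1/g)-Cg]>1$,

$$
|b_j|+|c_j|\le CR_-^{-j},\qquad |\mathcal G^{(j)}(\mathbf k,\tau)|\le C_g R_-^{-j}, \tag{2}
$$

where $C_g$ depends on $g$ but not on $j$, $\mathbf k$ or $\tau$.

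**(iii)** For each $\rho<3\pi/2$ and $g<g_0(\rho)$, the expansion of the pressure in powers of $\varepsilon_F/T=n\lambda^2/2$ converges for $\varepsilon_F/T\le\rho$.

For comparison, the ideal gas has $b_j=(-1)^{j-1}j^{-2}$ and $R=1$, with a singularity at $z=-1$. Since $\beta\varepsilon_B=e^{-2/g}$, Eq. (1) holds equally for the variable $ze^{\beta\varepsilon_B/2}$.

It is helpful to see first where Eq. (1) comes from. Hartree theory gives $z=(e^x-1)e^{-gx}$ with $x=n\lambda^2/2$. This is the known equivalence of 2D mean-field theory with exclusion statistics [10], and it has branch points at $|z|=g^{-g}(1-g)^{g-1}$. That estimate is not a proof, because all orders in $g$ are comparable at those points. Near $z=-1$ the fermions have a zero Matsubara frequency, and this mode acts as a symplectic fermion [11] with a logarithmic mass shift, much like the classical field of the 2D Bose gas [12]. Our task is to control this mode together with the zero-range limit.

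From now on we set $T=2m=1$, so that the pressure is $p=(2\pi)^{-1}\sum_j b_jz^j$. We regularize the interaction as $-U\int\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow$, where $\psi_{\mathbf k\sigma}=e^{-\tau_0k^2/2}c_{\mathbf k\sigma}$. The binding energy fixes

$$
\frac1U=\int_0^\infty\frac{e^{-\varepsilon_B\tau}\,d\tau}{8\pi(\tau+\tau_0)}=\frac{\ln(1/\tau_0)+L+O(1)}{8\pi}. \tag{3}
$$

The zero-range model [13] and its virial coefficients are defined by $\tau_0\to0$. Our estimates are uniform in $\tau_0$, so the conclusions hold for every limit point. Until the counterterm is introduced below, all upper bounds also hold for complex couplings of modulus at most $U$. The symbols $C$ and $c$ denote positive constants independent of $g$ and $\tau_0$.

We write $z=-e^s$ and absorb the phase $e^{i\pi\tau}$ into the fields, making them periodic in $\tau$. We also allow a complex mass, in the spirit of complex scaling [14]:

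$$
k^2\to\zeta k^2,\qquad U\to\zeta U,\qquad \zeta=e^{i\varphi},\quad |\varphi|\le\varphi_0<\pi/2 .
$$

The propagator is then

$$
\hat G(\omega,\mathbf k)=\frac{e^{-\tau_0\zeta k^2}}{A},\qquad A=-i\omega+\zeta k^2-s,\qquad \omega\in2\pi\mathbb Z .
$$

For $\operatorname{Re}s<0$ it is the periodization of $\theta(\tau)e^{s\tau}K_{\tau+\tau_0}(\mathbf x)$, where $\theta(0)=0$ and $K_t=e^{-x^2/4\zeta t}/(4\pi\zeta t)$. By rescaling the loop momenta, each vacuum diagram is simply multiplied by $1/\zeta$ in this half-plane. Thus $p$ is $\zeta$ times the sum of connected vacuum diagrams.

To sum the diagrams we use a standard fermionic estimate [15], which we recall with its derivation. Let $W$ be an even, translation-invariant Grassmann interaction. Denote its constant term per unit area by $[W]$. Denote by $|W^{(2r)}|$ the total variation of its $2r$-leg kernel per unit volume, summed over spin and field labels, and set

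$$
\|W\|_h=\sum_{r\ge1}|W^{(2r)}|\,h^{2r}.
$$

Let $\mu_G*$ be Gaussian convolution and $\mathcal R_GW=\ln(\mu_G*e^W)$. As power series, $\mathcal R_{G+G'}=\mathcal R_G\mathcal R_{G'}$.

We say that $G$ has constants $(\alpha,\delta)$ if $\int|G|\le\alpha$ and

$$
\big|\det[\langle u_a,v_b\rangle\, G(X_a-X'_b)]_{a,b\le N}\big|\le\delta^{2N}
$$

for all space-time points and all unit vectors $u_a,v_b$. Gram's inequality allows $\delta^2=\sum_\omega\int|\hat G|\,d^2k/(2\pi)^2$. Moreover, for a sum of Gram kernels, some of them multiplied by a time-ordering step function, one may take $\delta$ to be the sum of their Gram constants (Theorem 1.3 of Ref. [16]).

If $q=8\alpha\delta^{-2}\|W\|_{h+2\delta}\le1$, then $\Delta=\mathcal R_GW-\mu_G*W$ is a convergent series, and

$$
\big|[\mu_G*W]-[W]\big|+\|\mu_G*W\|_h\le\|W\|_{h+\delta},\qquad
|[\Delta]|+\|\Delta\|_h\le q\,\|W\|_{h+2\delta}. \tag{4}
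$$

The first bound is immediate. For the second, the tree formula [15] writes the $N$th cumulant as a sum over trees on $N$ vertices. The remaining contractions form a determinant of the above type, averaged with a probability measure. Each tree line costs $\alpha$, and a vertex with $d$ tree lines costs at most $d!\,\delta^{-d}\|W\|_{h+2\delta}$. Cayley's formula gives

$$
\sum_{\rm trees}\prod_i d_i!=(N-2)!\binom{3N-3}{N-2}\le(N-2)!\,8^{N-1}.
$$

The $N$th term is therefore at most $q^{N-1}\|W\|_{h+2\delta}/[N(N-1)]$, which proves Eq. (4).

We begin by integrating out short times. Let $\chi$ be smooth and nonincreasing, equal to 1 below 1 and to 0 above 2. Put $t_l=256^{-l}/8$, and let $J$ be the first index with $t_J\le\tau_0$. For $0\le l\le J$, let $G_l$ be the periodization of

$$
\theta(\tau)\,\chi(\tau/t_l)\,e^{s\tau}K_{\tau+\tau_0}(\mathbf x),
$$

and set $G_{J+1}=0$.

For $\operatorname{Re}s\le1/t_l$, the slice $G_l-G_{l+1}$ has constants $(Ct_l,\,\delta/\sqrt{t_l})$ with a fixed $\delta\ge1$. If $l<J$, this follows because its transform is bounded by $Ct_l(1+t_l|\omega+\operatorname{Im}s|)^{-2}e^{-ct_lk^2}$. If $l=J$, we remove the phase $e^{i\tau\operatorname{Im}s}$ and extend the factor multiplying $\theta(\tau)$ evenly in $\tau$. Its Fourier transform then has $L^1$ norm $O(1/t_J)$, and Ref. [16] applies.

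Let $W_l$ be the result of applying $\mathcal R_{G_l}$ to the bare interaction. Its particle-particle ladder part is

$$
\Gamma_l=\int\bar\psi_\uparrow\bar\psi_\downarrow(X)\,D_l(X-X')\,\psi_\downarrow\psi_\uparrow(X').
$$

Since $K_t^2=K_{t/2}/(8\pi\zeta t)$, a chain of bubbles is spatially a single heat kernel, whose $L^1$ norm is $1/\cos\varphi$. The ladder is thus dominated by a geometric series in $UB_l$, with

$$
B_l=\int_0^\infty\frac{\chi(\tau/t_l)^2e^{2\tau\operatorname{Re}s}}{8\pi(\tau+\tau_0)}\,d\tau\le\frac{\ln(1/\tau_0)+C}{8\pi},\qquad 0\le B_l-B_{l+1}\le C .
$$

Equation (3) now gives

$$
\int|D_l|\le Cg,\qquad \int|D_l-D_{l+1}|\le Cg^2,\qquad \int|D_0|(1+|\mathbf x|)^4\le Cg. \tag{5}
$$

For the last bound, one weights each bubble by $e^{(\tau+\tau_0)/2}$, which changes $B_0$ only by $O(1)$. Summing the series at zero frequency and momentum, for the physical $U$ and bounded $s$, gives

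$$
\hat D_0(0,0)=4\pi\zeta g+O(g^2). \tag{6}
$$

The other diagrams with at most four legs are suppressed because they wind around the time circle. A diagram depends on $s$ through $e^{s\mathcal T}$, where $\mathcal T$ is the total duration of its internal lines. If $\mathcal T<1$, no cycle can wind, so the vertices can be assigned real times that increase along every line. There is then no closed fermion loop. Each vertex needs both an $\uparrow$ and a $\downarrow$ line, so the only such connected diagrams with at most four legs are ladders.

Now let $Z(s)$ be a sum of connected non-ladder diagrams with zero, two or four legs. Suppose that it is bounded by $b$ for $\operatorname{Re}s\le\sigma$ throughout the disc of complex couplings. Then

$$
|Z(s)|\le b\,e^{\operatorname{Re}s-\sigma}. \tag{7}
$$

Indeed, the Fejér means of its series in the coupling are also bounded by $b$. They are finite sums with $\mathcal T\ge1$, so they remain bounded after multiplication by $e^{-s}$. The maximum principle in the half-plane gives Eq. (7) for each mean, and hence for the limit.

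These facts close an induction on the scale. Put $Y_l=W_l-\Gamma_l$. For $2\delta\le H\le g^{-1/6}$, define

$$
N_l=\sup\, t_l^2\,\|Y_l\|_{H/\sqrt{t_l}},
$$

where the supremum is over $\operatorname{Re}s\le1/t_l$ and the disc of couplings. When $Y_{l+1}$ is measured instead by $t_l^2\|\cdot\|_{2H/\sqrt{t_l}}$, its $2r$-leg term is multiplied by $4^r256^{2-r}$. This is at most $1/4$ for $r\ge3$. For $r=1,2$, Eq. (7) supplies a further factor $e^{-255/t_l}$. Equations (4) and (5) therefore yield

$$
N_l\le\tfrac12N_{l+1}+CgH^2+Cg^2H^4+C(gH^4+N_{l+1})^2 .
$$

The last three terms are the tadpole of the ladder, the change of the ladder, and the nonlinear part of Eq. (4). Since $N_{J+1}=0$ and $gH^6\le1$, we obtain $N_l\le CgH^2$ at every scale, with $q=O(g^{1/3})$.

The constant term changes by at most $Cg/t_l^2$ at step $l$. For $\operatorname{Re}s\le8$, Eq. (7) reduces this by $e^{8-1/t_l}$, so the changes sum to $O(g)$. Using the two extreme values of $H$, we conclude that for $\operatorname{Re}s\le8$,

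$$
|[W_0]|+|Y_0^{(2)}|\le Cg,\qquad \sum_{r\ge2}|Y_0^{(2r)}|\,h^{2r}\le Cg\quad\text{for } h\le g^{-1/12}. \tag{8}
$$

The remaining propagator $G-G_0$ has transform $F/A$, where

$$
F=-e^{-\tau_0\zeta k^2}\int d\tau\,e^{-A\tau}\,\partial_\tau\chi(8\tau).
$$

The function $F$ is entire in $s$. It decays rapidly in $k$ and in $\omega+\operatorname{Im}s$, as do its momentum derivatives. At $\omega=0$ and bounded $s$, it equals $1+O(k^2+|s|)$.

Whenever $|A|$ is bounded below for all $\omega$ and $\mathbf k$, this propagator has constants of order one. A single application of Eq. (4) then shows that $p$ is analytic, with

$$
p=p_0+O(g),\qquad p_0(s)=-\mathrm{Li}_2(e^s)/2\pi. \tag{9}
$$

This applies in particular for $\operatorname{Re}s\le-1$. For $\tau_0>0$ the interaction is bounded at fixed particle number, so each $b_j$ is the sum of its series in $U$. Comparing orders in $U$ identifies Eq. (9) with the virial series at small $z$.

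For $\zeta=1$ the same estimates hold uniformly in a large periodic box, where $B_l$ changes only by $O(1)$. For $0<z<e^8$, the analytic function in Eq. (9) is thus the pressure in the thermodynamic limit.

We can already prove (iii). Let $y=\ln(1+z)$ and $\rho<\rho'<3\pi/2$. In the disc $|y|\le\rho'$ we have $\operatorname{Re}s<8$. Where $|\operatorname{Im}y|<\pi$, the choice $\zeta=1$ keeps $A\ne0$. Where $\pi/2<\operatorname{Im}y<3\pi/2$, we have $\operatorname{Re}s>0$ and may take $|\operatorname{Im}s|<\pi/2$. Any $\varphi$ with

$$
\arg s<\varphi<\arg(s+2\pi i)
$$

then keeps $A\neq0$.

The result does not depend on $\varphi$ within this interval. To see this, note that $\zeta$ times each diagram is analytic in $(s,\zeta)$ wherever $A$ has no zero. At fixed $\zeta$ this set is connected and contains $\operatorname{Re}s<0$, where the $\zeta$ derivative vanishes. For $\pi/2<\operatorname{Im}y<\pi$ the interval contains $\varphi=0$, so the two definitions agree. The lower half-plane is treated by conjugation.

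By compactness, $p-p_0$ is analytic and $O(g)$ on $|y|\le\rho'$. The ideal part is analytic there too, since $2\pi\,dp_0/dy=y/(1-e^{-y})$. On a slightly smaller disc we therefore have

$$
\varepsilon_F/T=2\pi(1-e^{-y})\,\partial_yp=y+O(g).
$$

Rouché's theorem inverts this relation on a neighborhood of $|\varepsilon_F/T|\le\rho$, which proves (iii).

We now turn to the neighborhood of $z=-1$, where $A$ vanishes at $\omega=0$. Fix a large constant $K$, and choose $\kappa=2^{-I}$ with $Kg\le\kappa<2Kg$. Define

$$
\Lambda=\ln(1/\kappa),\qquad M=g\Lambda,\qquad \nu=M-s .
$$

Note that $M\Lambda$ and $M^2/\kappa$ tend to zero with $g$. For $|\varphi|\le\pi/4$ we work in the domain

$$
\mathcal D:\quad -2<\operatorname{Re}s<1,\quad|\operatorname{Im}s|<4,\quad|\nu|>\kappa,\quad|\arg(\nu/\zeta)|<4\pi/5 .
$$

The constants below are independent of $K$, provided $g<g_0(K)$.

We add to $W_0$ the counterterm $\sum_\sigma\bar\psi_\sigma\hat M\psi_\sigma$ with $\hat M=\Lambda\hat D_0/(4\pi\zeta)$, and call the result $W'$. To compensate, the propagator is changed to $\hat G'=F/Q$ with $Q=A+\hat MF$. Gaussian integration gives

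$$
p=f+\zeta\,[\mathcal R_{G'}W'],\qquad f=p_0+2\zeta\sum_\omega\int\frac{d^2k}{(2\pi)^2}\ln\frac QA. \tag{10}
$$

For $-2<\operatorname{Re}s<-1$ this is an identity between convergent series.

In $\mathcal D$, both $|A|$ and $|Q|$ are bounded below when $\omega\ne0$. At $\omega=0$, Eqs. (5) and (6) and evenness in $\mathbf k$ give

$$
Q=\zeta k^2+\nu+O\big(M(k^2+|\nu|)+M^2\big),\qquad |Q|\ge c\,(k^2+|\nu|). \tag{11}
$$

The zero of $A$ in Eq. (10) cancels against that of $1-e^{-A}$ in the momentum integral for $p_0$. Hence $f$ is analytic and bounded in $\mathcal D$.

To control the second term, we slice $G'$ in momentum. Let $\eta_a=\delta_{\omega,0}\,\chi(2^ak^2)$ for $0\le a\le I$, with $\eta_{-1}=1$ and $\eta_{I+1}=0$. Slice $a$ has transform $(\eta_{a-1}-\eta_a)F/Q$. Put

$$
w_a=(2^{-a}+|\nu|)/\kappa\ \ge\ \max(1,2^{I-a}).
$$

By Eq. (11), slice $a$ has a determinant constant $\delta'=O(1)$. Each momentum derivative costs at most $C2^{a/2}$, so four integrations by parts give $\alpha\le C/(\kappa w_a)$.

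Let $S_a$ be the sum of the slices up to $a$, with $S_{-1}=0$. We claim that

$$
S_a(\mathbf x,\tau)=\frac{\Lambda-\ln w_a}{4\pi\zeta}+O(1+|\mathbf x|). \tag{12}
$$

The modes with $\omega\ne0$ or $k^2>1$ contribute $O(1)$. For the others, replacing $e^{i\mathbf k\cdot\mathbf x}$ by 1 costs $O(|\mathbf x|)$, and replacing $F/Q$ by $1/(\zeta k^2+\nu)$ costs $O(1+M\Lambda+M^2/\kappa)$. The remaining integral gives the logarithm.

Consider first the linear part $\mathcal L_a=\mu_{S_a}*W'$. The counterterm and the tadpole of $\Gamma_0$ combine into the two-leg kernel

$$
D_0(X)\left[\frac{\Lambda}{4\pi\zeta}-S_a(-X)\right].
$$

The large logarithm $\Lambda$ cancels here. By Eqs. (5) and (12), the norm of this kernel is at most $Cg(1+\ln w_a)$. The contribution of $Y_0$ is controlled by Eq. (8), because $S_a$ has determinant constant $O(\sqrt\Lambda)$. Thus, for $1\le h\le C\Lambda$,

$$
\|\mathcal L_a\|_h\le Cg\,\big[h^4+h^2\ln w_a\big]. \tag{13}
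$$

Now write $\mathcal R_{S_a}W'=\mathcal L_a+E_a$, and define

$$
h_a=1+2\delta'(I+1-a),\qquad e_a=|[E_a]|+\|E_a\|_{h_a}.
$$

We have $e_{-1}=0$ and $h_a\le C(1+\ln w_a)$. If $e_{a-1}\le g$, Eqs. (4) and (13) give $q\le C/K$ and

$$
e_a\le e_{a-1}+\frac{Cg^2(1+\ln w_a)^8}{\kappa w_a}\le e_{a-1}+\frac{Cg}{K}\,2^{-(I-a)/2}.
$$

For large $K$ the increments sum to less than $g$, and the induction closes. Therefore

$$
p=f+\zeta\,[\mathcal L_{I+1}]+O(g) \tag{14}
$$

is analytic and bounded in $\mathcal D$. The bounds persist when $W'$ is multiplied by a parameter in the unit disc. Comparing Taylor series in that parameter shows that Eq. (14) continues Eq. (10).

The lower bound on $R$ follows at once. For $\zeta=1$, the domains of Eqs. (9) and (14) together cover $\operatorname{Re}s<M-\kappa$, $|\operatorname{Im}s|<4$. Since $p$ has period $2\pi i$, it is a bounded analytic function of $z$ in the disc

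$$
\ln|z|<M-\kappa=g\ln(1/g)-O(g).
$$

Cauchy's estimate gives the bound on $b_j$ in Eq. (2). The argument used $U$ only through the right-hand side of Eq. (3). It therefore remains valid when $L$ is shifted by a complex number of modulus at most 1, with $g$, $\kappa$ and $M$ held fixed. A Cauchy estimate in $L$ then gives the bound on $c_j$.

For the Green's function, we take $\zeta=1$ and let $\hat\Sigma$ be the two-leg kernel of $\mathcal R_{G'}W'$, which is $O(g\Lambda)$. Undoing the Gaussian change of propagator gives, up to the conventional overall sign,

$$
\hat{\mathcal G}=\frac{1-\hat M\hat G_0}{Q}+\frac{e^{-\tau_0k^2}\,\hat\Sigma}{Q^2}.
$$

For $\operatorname{Re}s\le-1$ the same formula holds with $\hat M=0$. The $\omega=0$ term is bounded by Eq. (11). The other terms differ from $1/A$ by $O(\omega^{-2})$, uniformly in $\mathbf k$, and

$$
\sum_{\omega\neq0}\frac{e^{-i\omega\tau}}{A}=\frac{e^{-(k^2-s)\tau}}{1-e^{-(k^2-s)}}-\frac1{k^2-s}
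$$

is bounded. Hence $e^{-\mu\tau}\mathcal G$ is analytic in the punctured disc and bounded by $C_g|z|^{-\tau}$. As $\tau<1$, the singularity at $z=0$ is removable. This completes the proof of (ii).

Finally, we show that a true singularity lies nearby. Take $\zeta=e^{i\pi/4}$ and follow the half-circle

$$
\nu=2\kappa e^{i\vartheta},\qquad 0\le\vartheta\le\pi .
$$

It lies in $\mathcal D$, which is what the complex mass makes possible. It starts at $s_-=M-2\kappa$, where $p$ is real, and ends at $s_+=M+2\kappa$.

Along this path, we compare $f(s)$ with $p_0(s-M)$. The only singular part of the difference is the integral of $\ln[Q/(\zeta k^2+\nu)]$ at $\omega=0$, $k^2<1$. By Eq. (11) and $\partial_sQ=-1+O(M)$, its $s$ derivative is $O(M\Lambda+M^2/\kappa)$. The other parts have derivative $O(M)$. Thus $\partial_sf=(2\pi)^{-1}\ln\nu+o(1)$, and

$$
\operatorname{Im}\,[f(s_+)-f(s_-)]=-\frac1{2\pi}\operatorname{Im}\int\ln\nu\;d\nu+o(\kappa)=\kappa+o(\kappa).
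$$

The term $[\mathcal L_{I+1}]$ changes by only $O(g)$ between the endpoints, as we see by varying $W'$ and $G'$ in turn. The interaction $W'$ is analytic for $\operatorname{Re}s<8$, so its variation contributes $O(\kappa g\Lambda^4)$. The difference $d=G'(s_+)-G'(s_-)$ has determinant constant $O(1)$, since

$$
\kappa\int\frac{d^2k}{(k^2+\kappa)^2}=O(1).
$$

Its effect is $[\mu_d*\mathcal L_{I+1}(s_-)]-[\mathcal L_{I+1}(s_-)]$. This is $O(g)$ by Eqs. (4) and (13), because $w_{I+1}\le3$ on the path.

For sufficiently large $K$, Eq. (14) therefore gives

$$
\operatorname{Im}p(s_+)\ge\kappa+o(\kappa)-Cg\ge\kappa/2>0. \tag{15}
$$

The functions $p$ are bounded in $\mathcal D$ uniformly in $\tau_0$, so Vitali's theorem carries Eq. (15) to the zero-range limit. If $R$ exceeded $e^{s_+}$, the virial series would converge along the whole path, and its sum at $z=-e^{s_+}$ would be real. This contradicts Eq. (15). Hence $\ln R\le M+2\kappa$, which proves (i). The same argument places a singularity within $O(g)$ of $z=-1-g\ln(1/g)$.

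To conclude, we have found the radius of convergence of the virial expansion for the weakly attractive 2D Fermi gas. The pressure, the contact and the Green's function, which is a Laplace transform of the occupied spectrum, are given by geometrically convergent few-body expansions throughout $\mu\le0$. The radius is set by a singularity near the negative fugacity axis, and the density expansion converges far beyond it.

These results have two limits. We have not made $g_0$ explicit, so the proof does not reach the couplings $\beta\varepsilon_B\sim1$ of Ref. [1] or the Bose limit. Nor does it give pointwise convergence of the spectral function at real frequency. If the radius falls as $e^{-\beta\varepsilon_B/2}$ at strong coupling, as Ref. [4] suggests, then Eq. (1) implies that it has a maximum at intermediate coupling. Locating this maximum would be a natural next step.

---

[1] M. Feld *et al.*, Nature **480**, 75 (2011).

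[2] K. Fenech *et al.*, Phys. Rev. Lett. **116**, 045302 (2016); I. Boettcher *et al.*, *ibid.* **116**, 045303 (2016).

[3] X.-J. Liu, H. Hu, and P. D. Drummond, Phys. Rev. B **82**, 054524 (2010).

[4] V. Ngampruetikorn, J. Levinsen, and M. M. Parish, Phys. Rev. Lett. **111**, 265301 (2013); arXiv:1309.0272.

[5] M. Barth and J. Hofmann, Phys. Rev. A **89**, 013614 (2014).

[6] Y. Hou and J. E. Drut, Phys. Rev. A **102**, 033319 (2020); arXiv:1908.00174.

[7] C. R. Shill and J. E. Drut, Phys. Rev. A **98**, 053615 (2018); arXiv:1808.07836.

[8] J. Ginibre, J. Math. Phys. **6**, 238 (1965); **6**, 252 (1965).

[9] Y. Goto, arXiv:2612.22150.

[10] Y.-S. Wu, Phys. Rev. Lett. **73**, 922 (1994); R. K. Bhaduri, M. V. N. Murthy, and M. K. Srivastava, *ibid.* **76**, 165 (1996); T. H. Hansson, J. M. Leinaas, and S. Viefers, *ibid.* **86**, 2930 (2001).

[11] A. LeClair and M. Neubert, arXiv:0705.4657. For a rigorous renormalization group treatment of a long-range version, see A. Giuliani, V. Mastropietro, and S. Rychkov, arXiv:2008.04361.

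[12] N. Prokof'ev, O. Ruebenacker, and B. Svistunov, Phys. Rev. Lett. **87**, 270402 (2001).

[13] G. F. Dell'Antonio, R. Figari, and A. Teta, Ann. Inst. H. Poincaré Phys. Théor. **60**, 253 (1994).

[14] J. Aguilar and J. M. Combes, Commun. Math. Phys. **22**, 269 (1971).

[15] K. Gawędzki and A. Kupiainen, Commun. Math. Phys. **102**, 1 (1985); A. Lesniewski, *ibid.* **108**, 437 (1987); M. Salmhofer and C. Wieczerkowski, J. Stat. Phys. **99**, 557 (2000).

[16] W. Pedra and M. Salmhofer, Commun. Math. Phys. **282**, 797 (2008); arXiv:0707.2810.
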